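\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sn}{S^{\mathrm{new}}}
\newcommand{\Yb}{\overline Y}

\title{The exceptional automorphisms of the modular curves $X_0^*(N)$\\ of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X_0^*(N)$ be the quotient of $X_0(N)$ by all its Atkin--Lehner involutions, and suppose that its genus is at least $4$. With no hypothesis on $N$, we prove that all its automorphisms come from the upper half-plane unless $N=225$, $242$, $275$, $366$, $370$ or $645$. We give the automorphism group in these six cases.
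\end{abstract}

\section{Introduction}

An automorphism of a modular curve $\Gamma\backslash\mathbb H^*$ is \emph{modular} if it comes from the normalizer of $\Gamma$ in $\mathrm{PSL}_2(\mathbb R)$, and \emph{exceptional} otherwise. By the work of Kenku and Momose \cite{KM}, Elkies \cite{El} and Harrison \cite{Har}, a curve $X_0(N)$ of genus $>1$ has exceptional automorphisms only for $N=37,63,108$.

Let $X_0^*(N)=X_0(N)/B(N)$, where $B(N)$ is the Atkin--Lehner group, and let $\Gamma_0^*(N)$ be its Fuchsian group. Its automorphisms were found by Baker and Hasegawa for prime $N$ \cite{BH}, by Gonz\'alez for the square of a prime \cite{Go}, and by Bars and Gonz\'alez for square-free $N$ \cite{BG3}. For square-free $N$ the group $\Gamma_0^*(N)$ is its own normalizer, so only the identity is modular.

Less is known when $N$ has a square factor. Dose, Lido and Mercuri proved that there are no exceptional automorphisms when $N=n^2$ with $n\ge10^{400}$ \cite{DLM1}; see \cite{DLM2} for the curves $X_H$. Bars and Dalal found an automorphism of order $3$ of $X_0^*(275)$ \cite{BD1}, and computed the normalizer of $\Gamma_0^*(N)$ when $4,9\nmid N$ \cite{BD2}.

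We collect the earlier classification results that we shall use.

\begin{teo}\label{known}
Suppose that $X_0^*(N)$ has genus at least $4$.
\begin{itemize}
\item[\rm(i)] {\rm\cite{BG1,BG3}} For square-free $N$, the automorphism group has order $2$ if $N=366,370,645$ and is trivial otherwise.
\item[\rm(ii)] {\rm\cite{Ha}} The curve is hyperelliptic exactly for $N=176,279$.
\item[\rm(iii)] {\rm\cite{BG2}} It is bielliptic for $N=242$, and is not for $N=250,414,630$. If $8\,\|\,N$, it is bielliptic only for $N=200,264,280$.
\end{itemize}
\end{teo}

Our main result removes the square-free hypothesis from (i), in the same range of genera.

\begin{teo}\label{main}
Let $N$ be any positive integer such that $X_0^*(N)$ has genus at least $4$. The curve has an exceptional automorphism over $\mathbb C$ if, and only if, $N$ appears in the following table.
$$
\begin{array}{c|cccccc}
N&225&242&275&366&370&645\\\hline
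\text{genus}&4&4&4&4&4&5\\
\Aut&\mathfrak S_3\times\Z/2&\Z/2&\mathfrak S_3&\Z/2&\Z/2&\Z/2\\
\text{modular subgroup}&\Z/6&1&\Z/3&1&1&1
\end{array}
$$
\end{teo}

Thus every automorphism is modular in genus $\ge6$, and this bound is optimal. For $X_0^*(n^2)$, the optimal replacement for $n\ge10^{400}$ is $n\ge16$. We do not treat genus $2$ and $3$.

\begin{cor}\label{cor}
Suppose that the genus is at least $4$ and that $N$ is not one of the six levels above.
\begin{itemize}
\item[\rm(i)] $\Aut_\Q(X_0^*(N))\cong(\Z/2)^a$, where $a$ is the number of the conditions $4\mid N$, $9\,\|\,N$ that hold.
\item[\rm(ii)] If $4,9\nmid N$, then $\Aut(X_0^*(N))$ has order $3$ when $25\,\|\,N$ and all the other prime powers $p^e\,\|\,N$ are $\equiv\pm1\pmod5$. Otherwise it is trivial.
\end{itemize}
\end{cor}

Two ideas come from \cite{KM}: comparing $uT_\ell$ with $T_\ell u$, and controlling the field of definition of an automorphism $u$ through the size of the CM part of the Jacobian. They are developed in \cite{BH,BG3,DLM1}, where the comparison gives a bound for the gonality. We use the self-intersection of the Hecke correspondence instead, which gives a small bound for the genus. As in \cite{BG3}, we also study the reduction at $2$ when $N$ is even. For $8\mid N$ we descend along a dihedral cover of $X_0^*(N/4)$.

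Section 2 contains the notation and Section 3 the general tools. Odd levels are settled in Section 4 and even levels in Section 5.

\section{Notation and general facts}

\begin{itemize}
\item[(i)] We write $N=2^kM$ with $M$ odd. The curve $X=X_0^*(N)$ has genus $g=g_N^*$, Jacobian $J$ and geometric automorphism group $G$. Its regular differentials are identified with $S=S_2(\Gamma_0(N))^{B(N)}$.
\item[(ii)] $Y_j=X_0(2^jM)/B(M)$, and $w$ is its involution $w_{2^j}$. So $X=Y_k/\langle w\rangle$, and $Y_0=X_0^*(M)$ has genus $g_0=g_M^*$.
\item[(iii)] $\mu(N)=\prod_{p^e\|N}p^{e-1}(p+1)/2$. We put $\delta(N)=\sum(1-1/e_x)$, summed over the elliptic points $x$ of order $e_x$ and the cusps ($e_x=\infty$) of $X$. Then $2g-2=\mu(N)/6-\delta(N)$. We set $\lambda(N)=12(g-1)/\mu(N)$.
\item[(iv)] The \emph{exponent} at $p$ of a newform $f$ of level $N_f$ is $v_p(N_f)$. Its \emph{sign} at $p$ is its Atkin--Lehner eigenvalue, taken to be $+1$ if $p\nmid N_f$.
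\item[(v)] When working at a prime $\ell$, we write $\sigma$ for a Frobenius element and $F$ for the Frobenius morphism, so that $Fu=u^\sigma F$ on the reduction.
\end{itemize}

\paragraph{Trees and cusps.}
The group $\Gamma_0^*(N)$ is the stabilizer in $\mathrm{PGL}_2^+(\Q)$ of a family of unoriented segments, one of length $v_p(N)$ in the Bruhat--Tits tree at each prime $p$ (cf.\ \cite{Co}). For $Y_j$, the segment at $2$ is oriented and has length $j$. Shortening the segments gives coverings, which respect the hyperbolic metrics. The set of cusps of $X$, with the cyclotomic Galois action, is
\begin{equation}\label{cusps}
\prod_{p^e\|N}\Bigl(\ \bigsqcup_{0\le i<e/2}(\Z/p^i)^*\ \sqcup\ (\Z/p^{e/2})^*/\pm1\Bigr).
\end{equation}
The last piece occurs only for even $e$, and $\infty$ has $i=0$ at every $p$.

Passing to the midpoint makes $Y_2\to Y_0$ a Galois cover with group $\mathfrak S_3$. Both $Y_1$ and $X_0^*(4M)$ are quotients of $Y_2$ by a transposition, so they are isometric. Let $r$ be the number of branch points of $Y_2\to Y_1$. The double cover $Y_2/\mathfrak A_3\to Y_0$ also has $r$ branch points, namely the cusps and some elliptic points of even order. Its Prym variety is the part of $\Jac Y_2$ of exponent $2$ at $2$, and has dimension
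\begin{equation}\label{n2}
n_2=g_0-1+r/2 .
\end{equation}

\paragraph{The Jacobian.}
We have $S=\bigoplus S_f$, over the newforms with $N_f\mid N$. The dimension of $S_f$ is a product over the primes $p\mid N$. With $j=v_p(N/N_f)$, the factor at $p$ is $j/2$ if $j$ is even and the sign is $-1$, and $\lfloor j/2\rfloor+1$ otherwise \cite{AL}. In particular, $\dim S_f$ does not decrease when $N$ is replaced by a multiple.

At $2$, a form of exponent $2$ has sign $-1$, and a form of exponent $4$ and sign $+1$ is a twist of one of exponent $3$. At $3$, a form of exponent $2$ and sign $+1$ is supercuspidal \cite{AL,ALi}.

If $9\,\|\,N$, the segment at $3$ is a pair of points of $\mathbb P^1(\F_3)$. Taking the complementary pair defines a modular involution $V_3$ over $\Q$ (cf.\ \cite{FH}). Its $(-1)$-eigenspace on the functions on pairs is the Steinberg representation of $\mathrm{PGL}_2(\F_3)$. Hence $V_3$ is trivial on a nonzero $S_f$ exactly when $f$ has exponent $2$ at $3$.

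We use the following results of Ribet \cite{Ri1,Ri2}. The homomorphisms over $\Qb$ between non-CM factors of $J$ come from quadratic twists, and they are defined over the compositum of the corresponding quadratic fields. The endomorphisms of an abelian variety that is semistable at $\ell$ are unramified at $\ell$.

\paragraph{Two inequalities.}
If a subgroup $H\subset G$ acts trivially on a subspace of $S$ of dimension $d$, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
g-1\ge|H|\,(d-1).
\end{equation}
An irreducible symmetric correspondence $T\subset X\times X$ of bidegree $(n,n)$ has self-intersection $2n^2-2\tr(T^2|S)$. Therefore, if
\begin{equation}\label{rigid}
\tr(T^2|S)>n^2,
\end{equation}
no other irreducible correspondence has the same bidegree and the same action on $J$.

\paragraph{Numerical data.}
The genera below come from the class number formula for the fixed points of Atkin--Lehner involutions \cite{Kl}, and the numbers of points from the Eichler--Selberg trace formula. The quadrics come from $q$-expansions. These finite calculations were done by hand, and they can be checked against the tables of newforms \cite{Cr}.

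We also use two facts from the lists of levels of small genus \cite{Ha,HS}. No odd $M$ has $g_M^*=1$ and $g_{4M}^*=2$. The levels of genus $4$ with $8\,\|\,N$ are $200,264,280$.

\section{Preliminary results}

An automorphism is modular if and only if it preserves the hyperbolic metric. Equivalently, it preserves the cusps and the elliptic points of each order. So if one automorphism lies above another in one of our coverings, both are modular or neither is.

\begin{lema}\label{mod}
\begin{itemize}
\item[\rm(i)] A modular automorphism of $X$ that fixes $\infty$ is trivial.
\item[\rm(ii)] Let $T=\sum\Gamma\alpha_i\Gamma$ be a symmetric Hecke correspondence on a modular curve $\Gamma\backslash\mathbb H^*$, such that $\Gamma$ and the $\alpha_i$ generate a non-discrete group. An automorphism $u$ that commutes with $T$ as a correspondence is modular.
\end{itemize}
\end{lema}

\begin{proof}
(i) An element of the normalizer fixing $\infty$ is a translation. It permutes the largest isometric circles of $\Gamma_0^*(N)$, which have radius $N^{-1/2}$ and are centred at the integers. So it is a translation by an integer.

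(ii) Let $dA$ be the hyperbolic area and write $u^*dA=\phi\,dA$. Since $u$ commutes with $T$, the value $\phi(x)$ is the mean of $\phi$ over $T(x)$. Hence $\sqrt{\phi(x)}$ is at least the mean of $\sqrt\phi$ over $T(x)$. The two sides have the same integral, so they are equal, and $\phi$ takes the value $\phi(x)$ throughout $T(x)$. The lift of $\phi$ to $\mathbb H$ is thus invariant under a non-discrete group containing a lattice. Such a group is dense, so $\phi=1$.
\end{proof}

The next lemma bounds the genus without any estimate for class numbers.

\begin{lema}\label{genus}
\begin{itemize}
\item[\rm(i)] Let $N=N_0m^2$, with $v_p(N_0)\le1$ for all $p\mid m$. If $m$ is odd or $32\mid N$, then
$$\lambda(N)\ge1-\frac1m\Bigl(1+\frac{12}{\mu(N_0)}\Bigr).$$
\item[\rm(ii)] $g^*_{16M}\ge\frac34\mu(M)-2+3g_0$.
\end{itemize}
\end{lema}

\begin{proof}
(i) The cover $X\to X_0^*(N_0)$ has degree $n=\mu(N)/\mu(N_0)$, and its fibres are the families of segments with given midpoints. We have $n/m=\prod_{p\mid m}c_p$, where $c_p=p^j$ if $v_p(N)=2j+1$ and $c_p=p^{j-1}(p+1)/2$ if $v_p(N)=2j$. By \eqref{cusps}, each cusp has $n/m$ preimages.

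We claim that an elliptic element $\gamma\ne1$ stabilizes at most $c_p$ of the segments at $p$. Its fixed set lies in a line if $p$ is odd, and within distance $1$ of a line if $p=2$. So it fixes pointwise at most one of the segments, or at most $4\le c_2$ if $p=2$. Applied to $\gamma^2$, this proves the claim unless $\gamma$ is an involution that reverses a segment.

A segment reversed by $\gamma$ is determined by either of its halves. For odd length, this gives $p^j$ stabilized segments. For even length and odd $p$, it gives $c_p$ or $p^{j-1}(p-1)/2+1\le c_p$, according as $\gamma$ fixes no edge or two edges at the midpoint. For even length and $p=2$, it gives $2^{j-1}\le c_2$. The claim follows.

The fibre over an elliptic point of order $e$ contributes $\frac1e\sum_{\gamma\ne1}\#\mathrm{Fix}(\gamma)$ to $\delta(N)$, the sum being over its stabilizer. Hence $\delta(N)\le(n/m)\,\delta(N_0)$. It remains to use $\delta(N_0)\le\mu(N_0)/6+2$.

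(ii) Consider $X_0^*(16M)\to Y_0$. Each cusp has three preimages. An elliptic element stabilizes at most two segments, with one exception: $\sqrt{-d}$ with $d\equiv7\pmod8$ stabilizes four when the midpoint is on its axis. In that case, the neighbour of the midpoint off the axis gives another elliptic point. There two segments are stabilized, and the second point determines the first. Hence $\delta(16M)\le3\delta(M)=3(\mu(M)/6+2-2g_0)$, which is the assertion.
\end{proof}

Let $\gamma_\ell(N)$ be the sum of $\dim S_f$ over the forms $f$ with CM by a field in which $\ell$ splits. Put
$$\mathcal E=\{160,192,224,288,384,480\}.$$

\begin{lema}\label{CM}
\begin{itemize}
\item[\rm(i)] For odd $M$, either $\gamma_2(M)=0$ or $2\gamma_2(M)<g_0-1$.
\item[\rm(ii)] Suppose that $16\mid N$, $g\ge4$ and $N\notin\mathcal E$. If $\ell$ is the least prime not dividing $N$, then $2\gamma_\ell(N)<g-1$.
\end{itemize}
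\end{lema}

\begin{proof}
Put $\rho=12\gamma_\ell(N)/\mu(N)$, where $N=M$ and $\ell=2$ in (i). The required inequality is $2\rho<\lambda$.

Let $K$ be an imaginary quadratic field with discriminant $-D$, character $\chi$, class number $h$ and $2e$ units. A newform with CM by $K$ comes from a Hecke character whose restriction to $\widehat\Z^*$ is $\chi$. Hence its exponent is even at $p\nmid D$, and at least $2$ at odd $p\mid D$. At $2$ it is at least $5$ if $4\,\|\,D$, and at least $8$ if $8\mid D$.

Two such characters with levels dividing $L$ differ by a character of the class group of the order of conductor $c$, where $c$ is the largest integer with $Dc^2\mid L$. So there are at most $(h/e)\,c\prod_{p\mid c}(1-\chi(p)/p)$ of them; for $D=3,4$ there are none with $c=1$. Summing over $L=N/d^2$ accounts for the multiplicities. The contribution of $K$ to $\rho$ is therefore at most $12(h/e)\prod_{p\mid N}r_p$, with the following local factors.
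$$
\begin{array}{c|ccc}
p\text{ odd}&\text{split, or }p\,\|\,N&\text{inert}&p\mid D\\\hline
r_p&\frac2{p+1}&\frac{2(p+2)}{p(p+1)}&\frac2{p(p+1)}
\end{array}
\qquad
\begin{array}{c|cccc}
r_2&\text{split}&\text{inert}&4\,\|\,D&8\mid D\\\hline
k=5,6&1/6&11/24&1/12&0\\
k\ge7&1/12&23/96&1/16&1/48
\end{array}
$$
If $27\mid N$ and $3$ is inert, we may take $r_3=17/54$.

\medskip
(i) Here $D\equiv7\pmod8$. We have $h\le D/7$: this follows from $h\le\sqrt D\log D/\pi$ for $D\ge111$, and by inspection for smaller $D$. We claim that the sum of the bounds above is at most $3/7$.

If no prime factor of $M$ exceeds $7$, only $D=7,15$ occur and the claim is immediate. Now adjoin a larger prime $q\ge11$. The previous terms are multiplied by at most $13/66$. The new terms add up to at most $\frac{12}7\cdot\frac2{q+1}\le\frac27$. Indeed, each other prime $p\ge5$ contributes at most $\frac2{p+1}+\frac{2(p+2)}{p(p+1)}=\frac4p<1$. The prime $3$ contributes less than $1$, because the congruence on $D$ decides whether $3\mid D$. Since $\frac{13}{66}\cdot\frac37+\frac27<\frac37$, the claim follows by induction.

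Suppose that $\gamma_2(M)>0$. Deleting the primes that divide $M$ exactly once does not change $\gamma_2$ or increase the genus, so we assume that there are none. A CM form of exponent $2$ at $p\mid D$ has inertia of order $4$ there, hence sign $(-2/p)$ (cf.\ \cite{Ro}). A contributing $D$ has a prime factor $p\equiv5,7\pmod8$, and so $p^3\mid M$.

Write $M=M_0m^2$ with $M_0$ square-free; then $D\mid m$. Lemma \ref{genus} gives $\lambda>6/7$ unless $m\le7+84/\mu(M_0)$. Six levels remain.
\begin{itemize}
\item For $M=1125,3375,5625$, we have $\rho\le4/15$ and $\lambda\ge2/3$.
\item For $M=3087$, we have $\rho\le5/14$ and $\lambda\ge17/21$.
\item For $M=2401$, we have $\gamma_2\le8$ and $g_0\ge85$.
\item For $M=343$, we have $\gamma_2=4$ and $g_0=10$.
\end{itemize}

(ii) Write $\mu=\mu(M)$. First let $k=4$. If $M$ is square-free, there are no CM forms. Otherwise $Y_0$ has at least two cusps, so $g_0\le\mu/12$ and $r\le2\delta(M)-2$. By \eqref{n2}, $n_2\le\mu/6-g_0$. The CM forms in $S$ have exponent $0$ or $2$ at $2$, and hence
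$$\gamma_\ell\le3g_0+n_2\le2g_0+\mu/6.$$
Lemma \ref{genus}(ii) gives the result when $\mu>9$. This leaves only $N=144$, of genus $3$.

Now let $k\ge5$. Dirichlet's formula gives $h/e\le\varphi(D)/(4-2\chi(2))$. So the sum of $12(h/e)r_2$ over the $D$ with a given odd part $D'$ is at most $\varphi(D')$. Consequently
\begin{equation}\label{rho}
\rho\le\prod_{p\|M}\frac2{p+1}\prod_{p^2\mid M}\frac{4p+2}{p(p+1)}.
\end{equation}
The only factor that can exceed $1$ is $7/6$, at $p=3$.

Suppose that $p^2\mid M$ for some $p\ge11$, and apply Lemma \ref{genus}(i) with $N_0$ square-free. If $9\nmid M$, then $\rho\le23/66$ and $\lambda\ge35/44$. If $9\mid M$, then $\rho<0.41$ and $\lambda\ge41/44$. Both cases are settled, so assume that there is no such $p$.

We claim that $\rho<0.27$ unless $M=9$. If a prime $\ge11$ divides $M$, this follows from \eqref{rho}. For $M=1,3$ only $D=8$, respectively $D=4$, occurs, and $\rho\le1/4$. In the other cases, we add the contributions of the fields in which $\ell$ splits:
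$$
\begin{array}{c|c|l|c}
\text{primes dividing }M&\ell&D&\rho\le\\\hline
3\ \ (27\mid M)&5&4,24&0.25\\
5&3&8,20&0.25\\
7&3&8,56&0.12\\
3,5&7&3,20,24,40&0.265\\
3,7&5&4,24,56,84&0.20\\
5,7&3&8,20,35,56&0.13\\
3,5,7&11&7,8,24,35,40,84,120,420&0.13
\end{array}
$$
Lemma \ref{genus}(i), with $m=2^{\lfloor k/2\rfloor}$, bounds $\lambda$ from below by
$$
\tfrac34-\tfrac2\mu\ \ (k=5),\qquad
\tfrac78-\tfrac3{2\mu}\ \ (k=6),\qquad
\tfrac78-\tfrac1\mu\ \ (k=7),\qquad
\tfrac{15}{16}-\tfrac3{4\mu}\ \ (k\ge8),
$$
and by $19/32$ for $k\ge10$. So $\lambda\ge0.55>2\rho$, except in the following cases.
\begin{itemize}
\item $k=5$ and $M$ is square-free. Then $\gamma_\ell\le1$.
\item $k=6,7$ and $M=1,5,7$. Then $\gamma_\ell=0$.
\item $N=256,512,576$. Then $g=9,21,17$ and $\gamma_\ell\le1,8,4$, respectively.
\item $M=9$ and $k\ge7$. For $k=7$ we have $\rho\le5/16$ and $\lambda\ge17/24$. For $k\ge8$ we have $\rho\le19/48$ and $\lambda\ge13/16$.
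\end{itemize}
The inequality holds in each of them.
\end{proof}

Suppose that $J$ is semistable at $\ell$. The element $\sigma^2$ acts trivially on the endomorphisms of the non-CM part. It also does so on a CM part in whose field $\ell$ is inert, because $F^2=-\ell$ there. Applying \eqref{RH} to $u^{-1}u^{\sigma^2}$, we obtain
\begin{equation}\label{sigma}
2\gamma_\ell(N)<g-1\quad\Longrightarrow\quad u^{\sigma^2}=u\ \text{ for all }u\in G.
\end{equation}

\begin{prop}\label{crit}
Let $\ell\nmid N$ be a prime with $2\gamma_\ell(N)<g-1$. All automorphisms of $X$ are modular if
\begin{equation}\label{C}
\tr(T_\ell^2|S)>(\ell+1)^2,\quad\text{or equivalently}\quad|X(\F_{\ell^2})|<2\ell(g-1).
\end{equation}
Independently of the hypothesis on $\gamma_\ell$, condition \eqref{C} holds when $g>(\ell+1)^3/(2\ell)$, and it passes from $N$ to its multiples prime to $\ell$.
\end{prop}

\begin{proof}
Let $u\in G$. By \eqref{sigma} and the congruence $T_\ell\equiv F+F^t$, we have $T_\ell u=u^\sigma T_\ell$ on $J$. By \eqref{rigid}, the correspondences $(u^\sigma)^{-1}T_\ell u$ and $T_\ell$ are equal. Transposing gives $T_\ell u^\sigma=uT_\ell$. So $u$ commutes with $T_\ell^2$, and Lemma \ref{mod} applies.

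For the bound on $g$ we use Ihara's argument \cite{Ih}. Let $a_i$ be the eigenvalues of $T_\ell$ on $S$, and put $x_i=a_i^2-2\ell$. Then
$$
\ell^2+1-\sum x_i=|X(\F_{\ell^2})|\le|X(\F_{\ell^4})|=\ell^4+1+2\ell^2g-\sum x_i^2 .
$$
Suppose that $2\ell g>(\ell+1)^3$ and that \eqref{C} fails. The Cauchy--Schwarz inequality gives
$$
2\ell(g-1)+\bigl(2\ell g-(\ell+1)^2\bigr)^2/g\le\ell^4+1+2\ell^2g .
$$
This rearranges to $(g-1)\bigl(2\ell g-(\ell+1)^3\bigr)\le0$, a contradiction. The last assertion follows from the monotonicity of $\dim S_f$.
\end{proof}

\section{Odd levels}

Let $M=M_0m^2$ be odd, with $M_0$ square-free and $m>1$. By Lemma \ref{genus}, the condition $g_0\le9$ implies
$$\frac{\mu(M)}{m\,\mu(M_0)}\bigl((m-1)\mu(M_0)-12\bigr)\le96 .$$
In particular $m\le21$ and $\mu(M_0)\le30$. Evaluating the genus at these levels gives the following table.
\begin{equation}\label{table}
\begin{array}{c|l||c|l}
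g_0&M&g_0&M\\\hline
\le1&9,25,27,45,49,63,75,81,99&6&297,325,351,369,375\\
2&117,121,125,135,147,153&7&243,289,363,423,425,525\\
3&169,171,175,189,207,245,315&8&333,405,585\\
4&225,261,275&9&361,387,441,459,475,\\
5&279,495&&531,539,693,735,855
\end{array}
\end{equation}

\begin{prop}\label{odd}
Theorem \ref{main} holds for the odd levels that are not square-free.
\end{prop}

\begin{proof}
By Lemma \ref{CM}(i), we may use Proposition \ref{crit} with $\ell=2$. It settles the case $g\ge7$. It also settles $g=5,6$, because of the following numbers of points.
$$
\begin{array}{c|cc|ccccc}
N&279&495&297&325&351&369&375\\\hline
|X(\F_4)|&10&12&14&16&14&17&18
\end{array}
$$

For $N=261$, the Jacobian is isogenous to a product of two simple surfaces, of levels $87$ and $261$. They are not isogenous over $\Qb$, and their endomorphism algebras are real quadratic fields. So $G\subset\{\pm1\}^2$. As $X$ is not hyperelliptic, $G=\langle V_3\rangle$.

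Let $N=25n$ with $n=9$ or $11$. The image of $\Gamma_0^*(n)$ in $\mathrm{PGL}_2(\F_5)$ is $\mathfrak A_5$, and $\Gamma_0^*(N)$ is conjugate to the preimage of a Klein group. The normalizer $\mathfrak A_4$ of that group gives a modular automorphism $\tau$ of order $3$. It has no fixed points, because $\Gamma_0^*(n)$ has no element of order $3$ and the cusps have inertia of order $5$. So $C=X/\langle\tau\rangle$ has genus $2$.

The hyperelliptic involution of $C$ acts as $-1$ on homology. Hence it lifts to the unramified cover $X$, and the lift inverts $\tau$. Moreover, $\Jac C$ is the part of $J$ that is supercuspidal at $5$, so it is $G$-stable. By \eqref{RH}, the kernel of the action of $G$ on it is $\langle\tau\rangle$. Thus $G/\langle\tau\rangle\subset\Aut C$.

For $N=275$, the endomorphism algebra of $\Jac C$ is $\Q(\sqrt{13})$, and so $G\cong\mathfrak S_3$. For $N=225$, the variety $\Jac C$ is isogenous to the product of a CM and a non-CM elliptic curve. So $\Aut C$ is abelian, and it contains the non-hyperelliptic involution induced by $V_3$. By the classification of automorphism groups in genus $2$, it has order $4$. Hence $G\cong\mathfrak S_3\times\Z/2$.

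These two curves have $3$ and $6$ cusps, respectively. By Lemma \ref{mod}(i), their modular subgroups are $\langle\tau\rangle$ and $\langle\tau,V_3\rangle$.
\end{proof}

\section{Even levels}

\subsection{Levels not divisible by $8$}

We work at $\ell=2$. Let $\Yb$ be the reduction of $Y_0$. It has $s$ supersingular points, all defined over $\F_4$. Taking the quotient of the model of Deligne and Rapoport \cite{DR} by $B(M)$ gives a semistable model of $Y_1$. Its special fibre consists of two copies of $\Yb$, exchanged by $w$. Each supersingular point $x$ of the first copy is glued to $Fx$ on the second.

The two projections $\pi_1,\pi_2\colon Y_1\to Y_0$ restrict to the two copies as $(1,F)$ and $(F,1)$. The genus of $Y_1$ is $2g_0+s-1$. Since $\pi_1$ is ramified and has degree $3$, we get $s\ge g_0$.

The special fibre of $X_0^*(2M)$ is $\Yb$ with $t$ pairs of conjugate supersingular points glued, where $t=g^*_{2M}-g_0$. The other $s-2t$ supersingular points are rational over $\F_2$.

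In genus at least $2$ these models are stable. So automorphisms extend to them over $\Z_2^{\rm ur}$ and act faithfully on the special fibres.

\begin{lema}\label{node}
Let $u$ be an automorphism of one of these stable models. Let $\theta$ be a $\sigma$-semilinear automorphism that fixes each node and exchanges its branches, and suppose that $\theta^2$ commutes with $u$. Then $v=u^{-1}\theta u\theta^{-1}$ fixes every branch at every node. If there is a node, the order of $v$ is a power of $2$.
\end{lema}

\begin{proof}
The first assertion is clear, and $\theta v\theta^{-1}=v^{-1}$. Let $v$ act by $\zeta$ on the tangent line of one branch. The local equation is $xy=2^e$, so $v$ acts by $\zeta^{-1}$ on the other branch. On that branch $\theta v\theta^{-1}$ acts by $\zeta^2$. Hence $\zeta^2=\zeta$, and $\zeta=1$. A finite-order automorphism of a smooth curve in characteristic $2$ that fixes a nonzero tangent vector has $2$-power order.
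\end{proof}

The next inequality is an instance of Serre's method of explicit formulas \cite{Se}.

\begin{lema}\label{Q}
Let $C/\F_2$ be a smooth curve of genus $n$ with Frobenius polynomial $\prod(x^2-a_ix+2)$. Put $N_j=|C(\F_{2^j})|$ and $Q(C)=\sum(a_i+1)^2$. Then
$$Q(C)=5n+11-N_2-2N_1>\tfrac8{217}(50n-66).$$
In particular, $N_1<1.06\,n+4.5$.
\end{lema}

\begin{proof}
The equality follows from $N_1=3-\sum a_i$ and $N_2=5+4n-\sum a_i^2$. With $x_i=a_i+1$, we have
$$0\le7(N_3-N_1)+2(N_4-N_2)=66-50n+\sum x_i^2\,(27+x_i-2x_i^2).$$
Now $27+x-2x^2<217/8$ for every real algebraic integer $x$, and $50n\ne66$. This gives the inequality. The last assertion follows from $N_2\ge N_1$.
\end{proof}

Evaluating $g^*_{2M}$ for the levels in \eqref{table}, we find the following.
\begin{itemize}
\item For $4\le g_0\le9$ we have $t\ge3$, except that $t=2$ for $M=279$.
\item For $g_0\le3$ we have $g^*_{2M}\le5$, except for $M=169$ ($t=3$) and $M=245$ ($t=4$).
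\item The levels $2M$ of genus $4$ are $242,306,342,350$. Those of genus $5$ are $250,378,414,630$.
\end{itemize}

\begin{prop}\label{k1}
If $N=2M$ is not square-free and $g\ge6$, all automorphisms of $X$ are modular.
\end{prop}

\begin{proof}
Let $T$ be the correspondence that sends an edge of the tree at $2$ to the four adjacent edges. It is irreducible and symmetric. If $\pi\colon Y_1\to X$ is the quotient map and $\nu=\pi_{1*}\pi^*$, then $\nu^t\nu=T+2$ and $\nu\nu^t=T_2+3$. Hence $T$ acts as $T_2+1$ on the part of $J$ with good reduction at $2$, and as $-2$ on the part with toric reduction. Therefore
$$\tr(T^2|S)=4t+Q(\Yb).$$

This trace exceeds $16$. Indeed, Lemma \ref{Q} gives $Q>16$ for $g_0\ge10$, $Q>4$ for $g_0\ge4$, and $Q>0$ for $g_0=3$. This leaves $M=279$ and $M=169$. In the first case $\Yb$ is hyperelliptic, so $N_1\le6$, $N_2\le10$ and $Q\ge14$. In the second case the $a_i$ are the roots of $x^3+2x^2-x-1$, and $Q=5$.

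An automorphism fixed by $\sigma$ preserves both parts of $J$, and it commutes with $T_2=F+F^t$ on the first. So it commutes with $T$ on $J$. By \eqref{rigid} and Lemma \ref{mod}, it is modular.

It remains to show that $v=u^{-1}u^\sigma$ is trivial for every $u\in G$. We have $\gamma_2(N)=\gamma_2(M)$ and $g\ge g_0$. So $u^{\sigma^2}=u$ by \eqref{sigma}, and $v^\sigma=v^{-1}$. Assume that $v\ne1$.

If $t=0$, then $g_0\ge10$ and $|\Yb(\F_2)|\ge s+1\ge g_0+1$. We have $u^{-1}Fu=vF$ and $v^{-1}Fv=v^{-2}F$, so every $v^jF$ is conjugate to $F$. It follows that $\Yb/\langle v\rangle$ has as many $\F_2$-points as $\Yb$. Its genus is at most $(g_0+1)/2$, and this contradicts Lemma \ref{Q}.

If $t\ge1$, Lemma \ref{node} with $\theta=\sigma$ shows that $v$ has $2$-power order and acts trivially on the toric part. The involution $z\in\langle v\rangle$ is fixed by $\sigma$, hence is modular. So $z(\infty)$ is a cusp other than $\infty$ that is fixed by $\sigma$. By \eqref{cusps} and Lemma \ref{mod}(i), we get $9\,\|\,N$ and $z=V_3$.

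Suppose that $M/9$ is square-free. The part of $J$ of exponent $\le1$ at $3$ is $G$-stable and everywhere semistable, so its endomorphisms are rational and $v$ acts trivially on it. But $V_3$ acts trivially on the rest of $J$. This gives the contradiction $V_3=1$.

Otherwise $p^2\mid M$ for a prime $p\ge5$. The curve $X_0(6p)$ has genus $p-2$, and $w_2$ has $2+2(-2/p)$ fixed points on it. So the genus of $X_0(6p)/\langle w_2\rangle$ exceeds $(p-2)/3$, while that of $X_0(3p)$ does not. Hence some newform $f$ of even level dividing $6p$ has sign $+1$ at $2$. The space $S_f$ is nonzero, it lies in the toric part, and $V_3$ is not trivial on it. This is again a contradiction.
\end{proof}

On $Y_1$, put $Z_i=\pi_i^*\pi_{i*}-1$. These are distinct irreducible symmetric correspondences of bidegree $(2,2)$, exchanged by $w$. Lemma \ref{mod}(ii) applies to $Z_1+Z_2$.

\begin{prop}\label{k2}
Suppose that $Y_1\cong X_0^*(4M)$ has genus $g\ge4$, or that $g=3$ and $g_0=1$. Then all its automorphisms are modular.
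\end{prop}

\begin{proof}
We have $\gamma_2(4M)=2\gamma_2(M)$ and $g-1\ge3(g_0-1)$, so \eqref{sigma} applies. After composing with $w$ if necessary, an automorphism $u$ acts on the two components by a pair $(\alpha,\beta)$. Lemma \ref{node}, with $\theta=w\sigma$, shows that $\varepsilon=\alpha^{-1}\beta^\sigma$ has order $2^a$ and fixes the $s$ supersingular points.

Suppose that $a\ge1$, and let $g''$ be the genus of $\Yb/\langle\varepsilon\rangle$. The ramification is wild, so
$$s\ge g_0\ge2^ag''+(2^a-1)(s-1).$$
Also $s\ge2$, because $g\ge3$. Therefore $a=1$, $g''=0$ and $g_0\ge1$, so that $\varepsilon=-1$ on $\Jac\Yb$. The endomorphisms $\pi_{1*}u_*\pi_1^*$ and $\pi_{1*}u_*\pi_2^*$ of $\Jac Y_0$ reduce to
$$\alpha(1+2\varepsilon)=-\alpha\qquad\text{and}\qquad\alpha(F^t+\varepsilon F)=\alpha(F^t-F).$$
Hence $F^t-F$ lifts to an endomorphism $\Phi$ of $\Jac Y_0$.

Reduction is injective on endomorphisms, so $\Phi$ is fixed by $\sigma$ and commutes with the rational endomorphisms. On each factor $A_f$, its square is $a_2(f)^2-8$. This is totally negative, since $a_2(f)^2\ne8$ by \cite{CE}. So $f$ has CM, and $2$ splits in its field because $\sigma$ fixes $\Phi$. Thus $\gamma_2(M)=g_0$, contrary to Lemma \ref{CM}(i).

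We conclude that $\beta^\sigma=\alpha$. Then $\pi_1u=\alpha\pi_1$ and $\pi_2u=\beta\pi_2$ on the special fibre, and so $u$ commutes with $Z_1$ and $Z_2$ on the Jacobian. Now $\tr Z_i^2=g+3g_0$. If this exceeds $4$, then $u$ commutes with both correspondences by \eqref{rigid}.

Otherwise $g=4$ and $g_0=0$. A curve of genus $4$ has at most two base-point-free pencils of degree $3$, so $u$ permutes $Z_1$ and $Z_2$. In both cases $u$ commutes with $Z_1+Z_2$ and is modular.
\end{proof}

\subsection{Descent to level $N/4$}

Let $k\ge3$, and let $X_1=X_0^*(N/4)$ have genus $g_1$. Removing both end edges of the segment at $2$ gives a Galois cover $Y_k\to X_1$. Its group $\mathcal D$ is dihedral of order $8$. It is generated by $w$ and the involutions $\eta$ and $\eta'=w\eta w$, each of which replaces one end edge by the other possible edge. We have $Y_k/\langle\eta\rangle=Y_{k-1}$ and $Y_k/\langle\eta,\eta'\rangle=Y_{k-2}$.

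The central element $\eta\eta'$ induces a modular involution $V_2$ of $X$, defined over $\Q$ (cf.\ \cite{FH}). The element $\eta$ induces the involution of $X'=X/\langle V_2\rangle$ over $X_1$.

The forms on $Y_k$ that are old at $2$ are spanned by those fixed by $\eta$ or by $\eta'$. So $\eta=\eta'=-1$ precisely on the forms of exponent $k$. If $\Sn$ denotes the part of $S$ of exponent $k$ at $2$, it follows that
$$H^0(X',\Omega^1)=H^0(X_1,\Omega^1)\oplus\Sn ,$$
and $\eta$ acts on the two summands as $+1$ and $-1$.

We say that a branch point of $Y_k\to X_1$ is of \emph{kind} $1$, $2$, $3$ or $4$ according as its inertia group is generated by a conjugate of $w$, by a conjugate of $\eta$, by $\eta\eta'$, or by an element of order $4$. Let $b_i$ be the number of points of kind $i$. Then
\begin{equation}\label{R}
g=4g_1-3+R/2,\qquad R=b_1+2b_2+2b_3+3b_4 .
\end{equation}

\begin{lema}\label{desc}
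Let $u\in G$ preserve $\Sn$.
\begin{itemize}
\item[\rm(i)] If $V_2\cdot uV_2u^{-1}$ has order $n$, then $g-1\ge n(g-2g_1-1)$. In particular, $u$ commutes with $V_2$ if $g>4g_1+1$, that is, if $R>8$.
\item[\rm(ii)] If $u$ commutes with $V_2$ and $X'$ has genus at least $2$, then $u$ lifts to an automorphism of $Y_k$ that commutes with $\mathcal D$. So it induces an automorphism $\bar u$ of $X_1$ that preserves each kind of branch point.
\end{itemize}
\end{lema}

\begin{proof}
(i) Both $V_2$ and $uV_2u^{-1}$ are trivial on $\Sn$. Each acts as $-1$ on a subspace of codimension $g_1$ in the orthogonal complement of $\Sn$. So their product is trivial on a subspace of $S$ of codimension at most $2g_1$, and \eqref{RH} applies.

(ii) The automorphism induced on $X'$ commutes with $\eta$ on the differentials, hence on the curve. So $u$ descends to $X_1$, and it lifts to the Galois closure $Y_k$ of $X\to X_1$. The lift normalizes $\mathcal D$ and commutes with $w$, so it permutes $\eta$ and $\eta'$. After composing it with $w$ if necessary, it commutes with both.
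\end{proof}

For $k=3$, for $k=5$ and for $N=384$, the space $\Sn$ is $G$-stable. Indeed, twisting cannot lower an odd exponent. Moreover, in these cases $\Sn$ contains CM forms only if $k=5$. Their field is then ramified at $2$, and it has no CM forms of smaller exponent.

\begin{prop}\label{k3}
If $8\,\|\,N$, $g\ge4$ and $N\ne200,264,280$, all automorphisms of $X$ are modular.
\end{prop}

\begin{proof}
We have $g\ge5$, and $X'$ has genus at least $2$ by Theorem \ref{known}.

First let $u$ commute with $V_2$. By Lemma \ref{desc}(ii), it gives an automorphism $u_2$ of $Y_2$ lying above an automorphism $u_1$ of $Y_1$, and $u_1$ commutes with $w$. It suffices to show that $u_1$ is modular. If $g_0\ge1$, then $Y_1$ has genus at least $\max(3,3g_0-1)$, and Proposition \ref{k2} applies.

Suppose that $g_0=0$. We claim that $n_2\ge2$. Otherwise $r=b_2+2b_3+b_4\le4$ by \eqref{n2}. The curve $Y_0$ has at most one elliptic point of order divisible by $3$, so $Y_1$ has genus at most $1$. As $w$ has fixed points on $Y_1$, we get $g_1=0$ and $b_1+b_4\le4$. Then $R\le12$ and $g\le3$, a contradiction.

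The Jacobian of $Y_2/\mathfrak A_3$ is the part of $\Jac Y_2$ with potentially good reduction at $2$. Since it has dimension $n_2\ge2$, the kernel of the action of $\Aut Y_2$ on it is exactly $\mathfrak A_3$. So $u_2$ normalizes $\mathfrak A_3$, and hence $\mathfrak S_3$. Thus $u_1$ commutes with one of the $Z_i$. It also commutes with $w$, and therefore with both $Z_i$. So it is modular.

It remains to prove that $V_2$ is central. The $c$ cusps of $X_1=X_0^*(2M)$ are of kind $2$. A fixed point of $w_{2M}$ gives a point of kind $1$. A fixed point of $w_M$ with CM by $\Z[\sqrt{-M}]$ gives a point of kind $2$ or $3$. As $R$ is even, $R\ge2c+4$. By Lemma \ref{desc}(i), we are done if $c\ge3$.

If $c=2$, then $M=9m$ with $3\nmid m$ and $m>1$. An involution of $\mathrm{PGL}_2(\F_3)$ stabilizes exactly two pairs of points of $\mathbb P^1(\F_3)$. So each of the two elliptic points just described on $X_0^*(2m)$ has two elliptic preimages of the same kind on $X_1$. Again $R\ge10$.

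If $c=1$, then $M$ is square-free and $X_1$ has no nontrivial modular automorphism. By the first part, the centralizer of $V_2$ is $\langle V_2\rangle$. So the order $n$ in Lemma \ref{desc}(i) is odd. If $n\ge3$, that lemma gives $g\le3g_1+1$, whereas \eqref{R} gives $g\ge4g_1$. Then $g\le4$, a contradiction.
\end{proof}

\subsection{Levels divisible by $16$}

\begin{prop}\label{k4}
If $16\mid N$, $g\ge4$ and $N\ne224$, all automorphisms of $X$ are modular.
\end{prop}

\begin{proof}
Suppose first that $N\notin\mathcal E$, and let $\ell$ be the least prime not dividing $N$. By Lemma \ref{CM}(ii), we only have to verify \eqref{C}. By Lemma \ref{genus}(ii), it holds as soon as
$$g\ge\bigl\lceil\tfrac34\mu(M)-2\bigr\rceil>(\ell+1)^3/(2\ell).$$
For $\ell=13$ this is true, because $\mu(M)\ge\mu(1155)=144$. It is then true for every larger $\ell$: passing to the next prime multiplies the lower bound for $\mu(M)$ by at least $7$, and the right-hand side by less than $4$. For $\ell\le11$, the following values of $M$ remain.
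$$
\begin{array}{c|l}
\ell&M\\\hline
3&1,5,7,11,13,17,19,23,25,29,31,35\\
5&3,9,21,27,33,39,51,57,63,69,87\\
7&15,45,75,165,195\\
11&105,315
\end{array}
$$
For these $M$, every level $N\notin\mathcal E$ of genus at least $4$ is a multiple of one of the levels considered next, with the same $\ell$.

The levels $448,464,496$ (with $\ell=3$) and $768,1392$ (with $\ell=5$) have genus $12,11,11,25,22$, which exceeds $(\ell+1)^3/(2\ell)$. For the other levels with $\ell=3,5$, condition \eqref{C} can be read from these tables.
$$
\begin{array}{c|ccccccccc}
N&176&208&256&272&304&320&368&400&560\\\hline
g&4&5&9&6&8&7&7&10&9\\
|X(\F_9)|&15&20&44&22&26&32&31&42&29
\end{array}
$$
$$
\begin{array}{c|cccccccc}
N&336&432&528&576&624&816&912&1104\\\hline
g&6&13&9&17&10&14&18&17\\
|X(\F_{25})|&38&84&69&120&82&87&90&112
\end{array}
$$
For $\ell=7,11$, a few elliptic factors suffice. Below, $m[a]_L$ denotes a rational newform $f$ of level $L$ with $a_\ell(f)=a$ and $\dim S_f=m$.
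$$
\begin{array}{c|c|l|c}
N&\ell&&\tr T_\ell^2\ge\\\hline
720&7&2[2]_{20},\ 2[-4]_{30},\ [-4]_{36},\ [4]_{120}&72\\
960&7&2[2]_{20},\ [4]_{96},\ [4]_{240},\ 2[-4]_{240}&72\\
1200&7&[-4]_{40},\ [4]_{80},\ 2[4]_{150},\ [-4]_{240}&80\\
2640&7&[2]_{20},\ [2]_{44},\ 2[-4]_{66},\ [-2]_{88},\ [2]_{132},\ [-4]_{240},\ [-2]_{528}&68\\
3120&7&[2]_{20},\ 3[-4]_{65},\ [-4]_{240}&68\\
1680&11&[4]_{24},\ 2[-4]_{42},\ [-4]_{56},\ 2[4]_{70},\ 2[-4]_{210},\ [-5]_{280}&153
\end{array}
$$

We turn to $N=160,192,288,384,480$. Here $g=4,5,7,9,8$, respectively, and $g_1=1$. The cover $X'\to X_1$ is ramified at $\infty$, so $X'$ has genus at least $2$.

For the first four levels, $M$ has no divisor $\equiv7\pmod8$. So no elliptic element fixes pointwise a segment of length $\ge3$ at $2$. Hence the elliptic points of $X_1$ are exactly the points of kind $1$, and they have order $2$. The other branch points are exactly the cusps. Thus, for these four levels, every $u$ satisfying the hypotheses of Lemma \ref{desc}(ii) is modular. Together with Lemma \ref{desc}(i), this settles $N=288$ and $N=384$.

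\smallskip
\emph{The level $160$.} Let $f$ be the newform of level $20$ and $f'$ its twist of level $80$. A basis of $S$ is
$$x_1=f(q)-8f(q^8),\qquad x_2=2f(q^2)-4f(q^4),\qquad x_3=f'(q)-2f'(q^2),$$
together with the newform $x_4$ that spans $\Sn$. The forms fixed by $V_2$ are spanned by $x_2$ and $x_4$. The unique quadric containing the canonical curve is
$$x_1^2+6x_1x_3-x_3^2-3x_2^2+4x_2x_4-6x_4^2=0 .$$
The group $G$ preserves this quadric, the line $\mathbb Cx_4$ and the span of $x_1,x_2,x_3$. The mixed term $x_2x_4$ shows that it also preserves $\mathbb Cx_2$. So $V_2$ is central, and we are done.

\smallskip
\emph{The level $192$.} The Jacobian is isogenous to $E_{24}^2\times E_{32}\times E_{96}\times E_{192}$, where the indices are conductors. Among these four curves, only the last two are isogenous over $\Qb$. The stable reduction at $3$ is irreducible with four nodes, and its normalization is isogenous to the reduction of $E_{32}$. The translations in $G$ permute the eight branches freely, and the quotient of $G$ by them embeds in $\Z[i]^*$. So $G$ is a $2$-group, and it suffices to show that the centralizer of $V_2$ is $\langle V_2\rangle$.

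Let $u$ commute with $V_2$. Since $\Jac X'\sim E_{24}\times E_{192}$, it preserves $\Sn$, so it is modular. The cusps of $X$ above points of kind $2$ are $\infty$, $V_2(\infty)$, and the two cusps with $i=2$ in \eqref{cusps}. The last two are exchanged both by $V_2$ and by complex conjugation $\kappa$. If $u\notin\langle V_2\rangle$, Lemma \ref{mod}(i) therefore gives $u^\kappa=V_2u$. This is impossible, because on $E_{24}^2$ we have $u^\kappa=u$ and $V_2\ne1$.

\smallskip
\emph{The level $480$.} By Lemma \ref{desc}, every $u$ induces an automorphism $\bar u$ of $X_1=X_0^*(120)$. We show that $\bar u=1$. The curve $X_1$ is an elliptic curve of conductor $20$. It has no CM, and its $2$-torsion is not all rational, since it has six points over $\F_3$. Let $V'$ be the involution $V_2$ of $X_1$. It acts as $-1$ on the differential, and it exchanges the two cusps, which are rational and of kind $2$.

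Besides those of kind $1$, the curve $X_1$ has four elliptic points. They are given by $\sqrt{-15}$ and the four segments of length $3$ with a given middle edge on its axis.
\begin{itemize}
\item The segment with both ends off the axis gives the only point $P$ of kind $3$.
\item The two with one end off the axis give complex conjugate points of kind $2$.
\item The remaining one gives $V'(P)$, which is not a branch point.
\end{itemize}
So $P$ is rational and $\bar u(P)=P$. If $\bar u\ne1$, it is multiplication by $-1$ on $(X_1,P)$. It is then defined over $\Q$, so it preserves the pair of cusps. It cannot fix both, for then all the $2$-torsion would be rational. So it exchanges them, and $\bar u=V'$. But $V'$ does not fix $P$.
\end{proof}

\subsection{The remaining curves of genus $4$ and $5$}

\begin{prop}\label{small}
For $N=200,224,250,264,280,306,342,350,378,414,630$, all automorphisms of $X$ are modular. For $N=242$, the group $G$ is generated by an exceptional involution.
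\end{prop}

\begin{proof}
None of these curves is hyperelliptic, so $-1\notin G$. When $S_f$ is a line, we take its generator $q+\cdots$ as a coordinate. Newforms of the same level are ordered by increasing $a_5$.

\smallskip
\emph{The levels $200,224,264,280,306,342$.} Here $J$ has four non-CM elliptic factors, and $V_2$ or $V_3$ acts as $\operatorname{diag}(-1,-1,-1,1)$. The levels of $x_1,\dots,x_4$ and the canonical quadric are as follows.
$$
\begin{array}{c|l|r}
200&50,20,100,40&20x_1^2+9x_2^2-10x_3^2-6x_1x_2-10x_1x_3+15x_2x_3=18x_4^2\\
224&56,112,112,224&2x_1^2-x_2^2-2x_3^2+x_1x_2+3x_1x_3+x_2x_3=4x_4^2\\
264&66,44,132,88&175x_1^2-63x_2^2+112x_3^2+30x_1x_2-80x_1x_3+51x_2x_3=225x_4^2\\
280&70,20,140,280&25x_1^2+12x_2^2-13x_3^2+20x_1x_2+30x_1x_3+x_2x_3=75x_4^2\\
306&51,102,102,153&-x_1^2+9x_2^2-16x_3^2+3x_1x_2+17x_1x_3+15x_2x_3=27x_4^2\\
342&57,57,57,342&117x_1^2-56x_2^2+97x_3^2+72x_1x_2+90x_1x_3-104x_2x_3=216x_4^2
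\end{array}
$$
For $N\ne200$, the factors are pairwise non-isogenous over $\Qb$, so automorphisms act by signs. The mixed terms force the same sign on $x_1,x_2,x_3$. Hence $|G|=2$.

For $N=200$, the second and third factors are twists of each other. After composing with $V_2$, we may assume that $u$ fixes $x_1$. Then it fixes $3x_2+5x_3$ and $9x_2^2+15x_2x_3-10x_3^2$. On the span of $x_2,x_3$ it is therefore the identity or a reflection with rational matrix. So $u$ is defined over $\Q$ and acts by signs, and we conclude as before.

\smallskip
\emph{The level $350$.} The Jacobian is isogenous to the product of a surface of level $35$ and elliptic curves of levels $175$ and $350$. Automorphisms act by a sign on each factor. Let $x_1+\alpha x_2$, with $x_1,x_2$ rational, be the generator attached to the newform of level $35$ with $a_2=\alpha$, where $\alpha^2+\alpha=4$. Let $x_3,x_4$ correspond to the elliptic curves. The quadric is
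$$-45x_1^2+47x_3^2+80x_4^2+30x_1x_3-84x_1x_4-28x_3x_4+24x_2(3x_1-5x_3+8x_4)=0 .$$
It forces the three signs to be equal, so $G$ is trivial.

\smallskip
\emph{The level $378$.} There are five non-CM elliptic factors, of levels $21,63,189,126,378$. Only the first two are isogenous over $\Qb$, and they are twists by $\Q(\sqrt{-3})$. An element of odd order is trivial on the last three factors, hence trivial by \eqref{RH}. So $G$ is a $2$-group on which Galois acts through a group of order at most $2$.

If $G\ne1$, it therefore contains a rational involution. This acts by signs, and it sends $\infty=(1:1:1:1:1)$ to a different point with coordinates $\pm1$. But the canonical curve lies on the quadric
\begin{multline*}
-12x_1^2-15x_2^2+96x_3^2+77x_4^2-160x_5^2+16x_1x_2+104x_1x_3-40x_1x_4-56x_1x_5\\
-36x_2x_3-58x_2x_4+12x_2x_5+92x_3x_4+32x_3x_5-52x_4x_5=0,
\end{multline*}
which contains none of those fifteen points.

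\smallskip
\emph{The levels $414$ and $630$.} The Jacobian has three non-isogenous semistable elliptic factors. Its remaining factor is the surface $\Jac(X/\langle V_3\rangle)$, whose endomorphism algebra is $\Q(\sqrt2)$. So $G$ is elementary abelian of order at most $4$. If it had order $4$, then $X/G$ would have genus $0$, and the genera of the quotients by the other two involutions would add up to $3$. One of them would be at most $1$, contrary to Theorem \ref{known}. Hence $G=\langle V_3\rangle$.

\smallskip
\emph{The levels $250$ and $242$.} The group $G$ acts faithfully on the curve $\Yb$, of genus $2$. Let $\iota$ be the hyperelliptic involution of $\Yb$.

For $N=250$, the endomorphism algebra of $\Jac Y_0$ is $\Q(\sqrt5)$, so an element $u\ne1$ reduces to $\iota$. The curve $\Yb$ has ten $\F_4$-points, and so $\iota$ fixes none of them. The dual graph has three loops, and the trace of $u$ on its homology is at most $-1$. Then $X/\langle u\rangle$ has genus at most $1$, contrary to Theorem \ref{known}. Hence $G$ is trivial.

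For $N=242$, automorphisms act by a sign on each of the two elliptic factors of $\Jac Y_0$ and on the remaining simple surface, of level $242$. An element reducing to $\iota$ must be trivial on this surface, because $-1\notin G$. Then $\iota$ would fix the four branches at the two nodes. In characteristic $2$ it has at most three fixed points, so no such element exists, and $|G|\le2$.

By Theorem \ref{known}(iii), $G$ is therefore generated by a bielliptic involution, which is defined over $\Q$. Since $\infty$ is the only rational cusp, Lemma \ref{mod}(i) shows that this involution is exceptional.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{known}(i) and Propositions \ref{odd}--\ref{small}.

\begin{proof}[Proof of Corollary \ref{cor}]
Take the involutions $w$ (if $4\,\|\,N$), $V_2$ (if $8\mid N$) and $V_3$ (if $9\,\|\,N$). They generate a subgroup $(\Z/2)^a$ of $\Aut_\Q(X)$. By Theorem \ref{main} and Lemma \ref{mod}(i), the order of $\Aut_\Q(X)$ is at most the number of rational cusps. By \eqref{cusps}, that number is less than $2^{a+1}$. This proves (i). Part (ii) follows from Theorem \ref{main} and \cite[Theorems 1.1 and 1.2]{BD2}, where the modular subgroup is shown to be the stated group.
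\end{proof}

\end{document}
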